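\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D^b}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
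\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Symplectic isomorphisms and derived equivalences]{Symplectic isomorphisms and derived equivalences of abelian varieties over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $A$ be an abelian variety over a field $k$. The Poincar\'e bundle makes $X_A=A\times\hat A$ into a symplectic abelian variety. In \cite{P1} Polishchuk attached a Brauer class $e_Y$ on $X/Y$ to each lagrangian subvariety $Y$ of a symplectic abelian variety $X$. His main theorem says that the twisted derived category $\D(X/Y,e_Y)$ does not depend on $Y$, when $k$ is algebraically closed of characteristic $\ne2$. He also proposed the following criterion: {\it $\D(A)\simeq\D(B)$ if and only if there is a symplectic isomorphism $X_A\simeq X_B$.} Orlov \cite{Or} proved the necessity over any field, and the criterion is known to hold over algebraically closed fields.

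In this paper we extend the theorem to all characteristics, together with its converse, and we determine what becomes of the criterion when $k$ is not algebraically closed. The results are the following.
\begin{enumerate}
\item {\it Let $k$ be algebraically closed of any characteristic, and let $\alpha\in\Br(A)$, $\beta\in\Br(B)$ be arbitrary. Then $\D(A,\alpha)\simeq\D(B,\beta)$ if and only if the associated symplectic abelian varieties are isomorphic} (Theorem \ref{torelli}).
\item {\it Over any field, a symplectic isomorphism $X_A\simeq X_B$ exists if and only if $\D(A)\simeq\D(B,\gamma)$ for some $\gamma\in\Br(k)$ with $2\gamma=0$} (Theorem \ref{anyfield}). We also describe all classes $\gamma\in\Br(k)$ for which such an equivalence exists.
\item {\it The criterion holds over all local and global fields, in particular over all number fields} (Theorem \ref{global}).
\item {\it The criterion is false in general. It fails for a pair of abelian fourfolds over a finitely generated extension of $\Q$} (Theorem \ref{counter}).
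\end{enumerate}

Statement (1) was proved in characteristic zero by Li, Lu and Tang \cite{LLT}. In characteristic $p$ they obtain the necessity for $p\ne2$ and classes of order prime to $p$; see also \cite{JLL}. The descent argument of \cite{P1} itself needs additional assumptions in positive characteristic (see \cite[Remarks 2.3.1]{P3}). Lane \cite{La} described the twisted abelian varieties equivalent to an untwisted one, in any characteristic. Over an arbitrary field he deduced from $X_A\simeq X_B$ an equivalence of $\D(A)$ with a twisted derived category of some $B$-torsor, which gives the criterion over finite fields. He also found a symplectic automorphism that comes from no equivalence, and pointed out that such an example does not decide whether the criterion fails. Statements (2)--(4) settle this question.

Our equivalences are the intertwining functors of \cite{P1}. As in \cite{P2}, they are built from the Schr\"odinger representation of a finite Heisenberg group, and their kernels are twisted forms of Mukai's semi-homogeneous bundles \cite{Muk}. The Brauer class which obstructs the existence of this representation was introduced in \cite{P2}. The necessity in (1) follows the method of Rouquier \cite{Ro}, extended to gerbes by Olsson \cite{Ols} (see \cite{Ola} for $p$-torsion classes). The main new points are a way of changing a symplectic isomorphism so that the only remaining obstruction is a constant class of order at most $2$, and the vanishing of this class over local fields.

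Throughout, varieties, homomorphisms and line bundles are defined over $k$, and points are scheme-valued. Equivalences are exact and $k$-linear, so they are given by kernels (see \cite{CS} for the twisted case).

\section{Symplectic abelian varieties}

We write $\langle\xi,x\rangle$ for the fibre of the Poincar\'e bundle at $(\xi,x)\in\hat A\times A$, and $P_\xi$ for the line bundle on $A$ given by $\xi$. A {\it biextension} of $Y\times Z$ is a line bundle trivial along both axes. It amounts to a homomorphism $Y\to\hat Z$, or to the dual homomorphism $Z\to\hat Y$. If these are isogenies, we call the biextension {\it nondegenerate}, and we call their kernels its {\it kernels}.

A line bundle $M$ on $A$ defines a biextension $M_{x+y}M_x^{-1}M_y^{-1}$, a symmetric homomorphism $\phi_M:A\to\hat A$ with kernel $K(M)$, and a theta group $G(M)$ over $K(M)$ (see \cite[\S23]{Mum}). For $h:A\to\hat A$ let $Q(h)$ be the line bundle with fibres $\langle hx,x\rangle$. It is additive in $h$, and we have $\phi_{Q(h)}=h+\hat h$ and $g^*Q(h)=Q(\hat ghg)$.

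A {\it symplectic abelian variety} is an abelian variety $X$ with a biextension $L$ of $X^2$ such that $L_{y,x}\simeq L_{x,y}^{-1}$ and the corresponding map $X\to\hat X$ is an isomorphism. An abelian subvariety $Y$ of half the dimension is {\it lagrangian} if $L|_{Y^2}$ is trivial. In this case $L$ identifies $Y$ with the dual of $X/Y$. Two lagrangians are {\it transversal} if their intersection is finite.

On $X_A$ we take the biextension $\langle\xi',x\rangle\langle\xi,x'\rangle^{-1}$. An isomorphism $f=\mat abcd:X_A\to X_B$ is symplectic exactly when $f^{-1}=\mat{\hat d}{-\hat b}{-\hat c}{\hat a}$. Thus
\begin{equation}\label{rel}
\hat da-\hat bc=1,\qquad \hat ad-\hat cb=1,\qquad \hat ac,\ \hat bd,\ a\hat b,\ c\hat d\ \text{ are symmetric}.
\end{equation}
The matrices $\mat1t01$ and $\mat10s1$ are symplectic for symmetric $t$ and $s$.

The following is a version of \cite[Lemma 4.1]{P1}.

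\begin{lem}\label{transv}
Let $u:Y\to A$ and $v:Y\to\hat A$ be homomorphisms such that $\dim Y=\dim A$, the kernel of $(u,v)$ is finite, and $\hat uv$ is symmetric. Let $\lambda$ be a polarization of $A$. Then $v-n\lambda u$ is an isogeny for all but finitely many $n\in\Z$.
\end{lem}

\begin{proof}
We may assume $k=\bar k$. For each exceptional $n$ choose a nonzero abelian subvariety $C_n\subset\ker(v-n\lambda u)$. Then $u(C_n)\ne0$. On $C_n\times C_{n'}$ the biextension given by the symmetric homomorphism $\hat uv$ is both the $n$-th and the $n'$-th power of the one given by $\hat u\lambda u$. Hence the subvarieties $u(C_n)$ are pairwise orthogonal for $\lambda$, and there are at most $\dim A$ of them.
\end{proof}

We call a symplectic isomorphism $f:X_A\to X_B$ {\it generic} if $b$ and $d$ are isogenies. By the lemma, any $f$ becomes generic after left multiplication by a matrix $\mat1{2t}01$ and then by a matrix $\mat10{2s}1$, where $t$ and $s$ are suitable multiples of polarizations.

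\section{Intertwining functors}

Let $G$ be a central extension of a finite commutative group scheme $K$ by $\Gm$. We denote its commutator form by $\kappa_G$, and we use $G\ot G'$ and $G^{-1}$ for the sum and the inverse of extensions. Over $\bar k$ a commutative extension splits, so there $G$ is determined by $\kappa_G$.

If $\kappa_G$ is perfect, $G$ is called a {\it Heisenberg group}. We use the following facts (see \cite[V.2]{MB} and \cite[\S2]{P2}). The order of $K$ is a square $r^2$. Over $\bar k$, every representation of weight one is a multiple of the {\it Schr\"odinger representation} $W$, which has dimension $r$. Over $k$, this representation exists as a vector space twisted by a well-defined class $\delta(G)\in\Br(k)$, and $r\delta(G)=0$. We have $\delta(G^{-1})=-\delta(G)$, and $\delta$ is additive for orthogonal decompositions of $K$. The class $\delta(G)$ vanishes in two cases:
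\begin{itemize}
\item $G$ splits over a subgroup scheme of order $r$ (take the induced representation);
\item $G=G(M)$ with $K(M)$ finite (take the cohomology of $M$).
\end{itemize}

Suppose that $K$ is embedded in an abelian variety $Z$. For any central extension $G$, the $G$-equivariant sheaves of weight one on $Z$ are the twisted sheaves for the gerbe $[Z/G]\to Z/K$. Let $e(Z,G)\in\Br(Z/K)$ be the corresponding class, as in \cite[\S3]{P1}. It changes sign when $G$ is inverted, and it vanishes if $Z$ carries an equivariant line bundle of weight one.

Now let $\BB$ be a nondegenerate biextension of $Y\times Z$ with kernels $K_Y\subset Y$ and $K_Z\subset Z$. It is the pull-back of the Poincar\'e bundle on $(Y/K_Y)\times Z$, so it has a canonical $K_Y$-linearization $\tau$. In the same way it has a $K_Z$-linearization $\tau'$. The commutator of $\tau$ and $\tau'$ is the standard perfect pairing $\kappa_\BB:K_Y\times K_Z\to\Gm$.

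\begin{thm}\label{FM}
Suppose that both kernels of $\BB$ are identified with $K$, and that $G$ is a central extension of $K$ with $\kappa_G=\kappa_\BB^{\pm1}$. Then
$$\D\bigl(Y/K,\,-e(Y,G)\bigr)\simeq\D\bigl(Z/K,\,e(Z,G)+\delta(G)\bigr).$$
\end{thm}

\begin{proof}
Let $G$ act on $\BB\ot W$ in two ways: an element $g$ over $x\in K$ acts by $\tau_x\ot g$, respectively by $\tau'_x\ot g$. After replacing $\BB$ by $\BB^{-1}$ if necessary, the commutators on the two factors cancel, so the two actions commute. Hence $\BB\ot W$ descends to a vector bundle $\EE$ on $Y/K\times Z/K$, twisted by $e(Y,G)$, $e(Z,G)$ and $\delta(G)$. The kernels $\EE$ and $\EE^\vee$ define functors in both directions between our categories.

We claim that each of their two convolutions is a shifted line bundle on the diagonal. Then both composite functors are equivalences, and the theorem follows. The claim can be checked over $\bar k$, and by symmetry it suffices to consider the convolution on $(Z/K)^2$.

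By flat base change, its pull-back to $Z^2$ is the direct image along $Y/K$ of the descent of $\BB_{y,z'-z}\ot\End(W)$. Here $K$ acts on $\End(W)$ by conjugation. Since $\kappa_G$ is perfect, this is the regular representation of $K$. So the descended bundle is the push-forward of $\BB_{y,z'-z}$ along $Y\to Y/K$, and we have to compute the direct image of $\BB_{y,z'-z}$ along $Y$.

The direct image of the Poincar\'e bundle along $Y$ is the skyscraper $\OO_0[-\dim Y]$ on $\hat Y$ (see \cite[\S13]{Mum}). Pull it back by the flat map $Z^2\to Z/K=\hat Y$, $(z,z')\mapsto z'-z$. We get the structure sheaf of the preimage of the diagonal of $Z/K$, shifted by $-\dim Y$. The claim follows by faithful flatness.
\end{proof}

\section{Twisted abelian varieties}

In this section $k$ is algebraically closed, except in the remark after Proposition \ref{rouq}.

\begin{defi}
A {\it presentation} of $\alpha\in\Br(A)$ is a pair $(Z,G)$, where $\pi:Z\to A$ is an isogeny and $G$ is a central extension of $K=\ker\pi$ by $\Gm$, together with an identification of the gerbe of $\alpha$ with $[Z/G]$.
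\end{defi}

\begin{lem}
Every $\alpha\in\Br(A)$ has a presentation.
\end{lem}

\begin{proof}
First, $\alpha$ is killed by an isogeny. A class of order $n$ invertible in $k$ comes from $H^2(A,\mu_n)$, on which multiplication by $n$ on $A$ acts as $n^2=0$. In characteristic $p$, the absolute Frobenius acts on $H^2(A,\Gm)$ as multiplication by $p$. Since $k$ is perfect, a $p$-primary class is therefore killed by an iterated Frobenius isogeny.

Choose an isogeny $\pi:Z\to A$ and a lifting of $\pi$ to the gerbe $\mathcal G$ of $\alpha$. Then $Z\times_{\mathcal G}Z$ is a $\Gm$-torsor $\MM$ over $Z\times_AZ=K\times Z$, with an associative multiplication
$$\MM_{x,x'+z}\ot\MM_{x',z}\simeq\MM_{x+x',z}.$$
It defines a map $\theta:K\to\Pic_Z$. The composition of $\theta$ with the projection to the N\'eron--Severi group is a homomorphism, hence zero. So $\theta$ takes values in $\hat Z$, where translations act trivially, and $\theta$ is a homomorphism.

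Let $n$ kill $K$, and compose $\pi$ with multiplication by $n$ on $Z$. This replaces $\theta$ by $x\mapsto n\theta(nx)=0$. Now $\MM$ and its multiplication are pulled back from $K$ and $K^2$. They define a central extension $G$ with $\mathcal G=[Z/G]$.
\end{proof}

A {\it translation} of $(A,\alpha)$ over a scheme $S$ is a $(-\alpha,\alpha)$-twisted kernel on $A\times A\times S$ which is a line bundle on the graph of the translation by a point of $A(S)$. The fppf sheaf of isomorphism classes of translations is a group $\mathcal T(A,\alpha)$ under convolution. It maps to $A$ with kernel $\Pic_A$.

Given a presentation, the functors $\FF\mapsto\pi^*P_\xi\ot t_z^*\FF$ on $G$-equivariant sheaves define a homomorphism $Z\times\hat A\to\mathcal T(A,\alpha)$. For $x\in K$, a local lifting of $x$ to $G$ gives an isomorphism between $\FF$ and $t_x^*\FF$ which commutes with $G$ up to the character $\kappa_G(x,\cdot)$. So $t_x^*$ is the tensor product with $P_{j(x)}$, where $j(x)\in\ker\hat\pi$ is determined by
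\begin{equation}\label{j}
\kappa_\BB(j(x),x')=\kappa_G(x,x'),\qquad x'\in K.
\end{equation}
Here $\BB$ is the biextension $\langle\xi,\pi z\rangle^{-1}$ of $\hat A\times Z$. The pairing $\kappa_\BB$ depends on a universal choice of sign, which we fix so that \eqref{j} holds. The image of our homomorphism is therefore the abelian variety
$$X(A,\alpha)=(Z\times\hat A)/\{(x,-j(x)):x\in K\},$$
an extension of $A$ by $\hat A$. The quotient of $\mathcal T(A,\alpha)$ by it is the N\'eron--Severi group. Hence $X(A,\alpha)$ is the identity component of $\mathcal T(A,\alpha)$, and it does not depend on the presentation.

Two $S$-points of $X(A,\alpha)$ are represented locally by translations, and the commutator of these is the tensor product with a line bundle on $S$. This line bundle does not depend on the representatives. So we get a biextension $L$ of $X(A,\alpha)^2$, whose pull-back to $(Z\times\hat A)^2$ is
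\begin{equation}\label{L}
\langle\xi',\pi z\rangle\langle\xi,\pi z'\rangle^{-1}.
\end{equation}
The homomorphism defined by \eqref{L} has degree $|K|^2$. Thus $L$ is symplectic, and $\hat A$ is lagrangian. For $\alpha=0$ we recover $X_A$. When $\pi$ is multiplication by an integer, this is the construction used in \cite{P1} and \cite{LLT}.

\begin{prop}\label{rouq}
An equivalence $\Phi:\D(A,\alpha)\to\D(B,\beta)$ induces by conjugation a symplectic isomorphism $X(A,\alpha)\to X(B,\beta)$.
\end{prop}

\begin{proof}
This is the argument of \cite{Ro}, \cite{Ols}. Conjugate by the kernel of $\Phi$ the family of translations parametrized by $Z\times\hat A$. We get a family of kernels on $B\times B$ whose fibre at $0$ is the structure sheaf of the diagonal.

Being a line bundle on the graph of an automorphism is an open condition, and translations form an open subgroup of the automorphism scheme of $B$. So the new family consists of translations near $0$. By the group law it does so everywhere.

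We obtain a homomorphism $Z\times\hat A\to X(B,\beta)$. A family of kernels is locally trivial if and only if its conjugate is, so this homomorphism factors through $X(A,\alpha)$. The inverse map is given by $\Phi^{-1}$. Finally, conjugation preserves commutators, and hence $L$.
\end{proof}

\begin{rem}
For classes coming from $\Br(k)$ the same argument applies over any field, with $Z=A$. It gives a symplectic isomorphism $X_A\to X_B$ defined over $k$.
\end{rem}

If $Y$ and $Z$ are transversal lagrangians in $(X,L)$, then both kernels of $\BB=L|_{Y\times Z}$ are equal to $Y\cap Z$. We write $\kappa_{Y,Z}$ for the pairing $\kappa_\BB$. The skew-symmetry of $L$ gives $\kappa_{Z,Y}(x,x')=\kappa_{Y,Z}(x',x)$. In particular, if $\kappa_{Y,Z}$ is a commutator form, then $\kappa_{Z,Y}=\kappa_{Y,Z}^{-1}$.

\begin{lem}\label{lagr}
{\rm(a)} Let $Y,Z\subset X$ be transversal lagrangians, and let $G$ be an extension of $K=Y\cap Z$ with $\kappa_G=\kappa_{Y,Z}$. Then $X\simeq X(X/Y,e(Z,G))$ as symplectic abelian varieties over $X/Y=Z/K$.

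{\rm(b)} Let $Z\subset X(A,\alpha)$ be a lagrangian transversal to $Y=\hat A$. Then there is an extension $G$ of $Y\cap Z$ with $\kappa_G=\kappa_{Y,Z}$, and $\alpha=e(Z,G)$.
\end{lem}

\begin{proof}
(a) Identify $Y$ with the dual of $Z/K$ so that $\langle y,\pi z\rangle=L_{z,y}$. Then \eqref{L} is the pull-back of $L$ under the addition map $Z\times Y\to X$. By \eqref{j}, the map $j$ is the inclusion $K\subset Y$. So both varieties are the same quotient of $Z\times Y$.

(b) Start with any presentation $(Z_0,G_0)$. Let $\pi_0:Z_0\to A$ be its isogeny, $K_0=\ker\pi_0$, and let $i_0:Z_0\to X(A,\alpha)$ be the associated map. After pulling back the presentation along an isogeny, we may assume that there is an isogeny $i:Z_0\to Z$ over $A$. Then $h=i-i_0$ takes values in $\hat A$. Since $Z$ is lagrangian, \eqref{L} shows that $\hat\pi_0h$ is symmetric. Hence $\hat\pi_0h=\phi_M$ for a line bundle $M$ on $Z_0$, and $K_0\subset K(M)$ because $\phi_M=\hat h\pi_0$.

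The tensor product with $M$ identifies sheaves of weight one for $G_0$ with those for $G_1=G_0\ot G(M)|_{K_0}$. So $(Z_0,G_1)$ is another presentation of $\alpha$. As $t_z^*M\ot M^{-1}\simeq\pi_0^*P_{h(z)}$, its associated map is $i_0+h=i$.

By \eqref{j}, $\ker i$ is the radical of $\kappa_{G_1}$. The extension $G_1$ is commutative over $\ker i$, so $\ker i$ lifts to a central subgroup of $G_1$. Dividing $Z_0$ and $G_1$ by this subgroup, we get a presentation $(Z,G)$ whose associated map is the inclusion of $Z$. Now \eqref{j} says that $\kappa_G=\kappa_{Y,Z}$.
\end{proof}

\begin{thm}\label{torelli}
Let $k$ be an algebraically closed field of arbitrary characteristic, and let $\alpha\in\Br(A)$, $\beta\in\Br(B)$. Then $\D(A,\alpha)\simeq\D(B,\beta)$ if and only if there is a symplectic isomorphism $X(A,\alpha)\simeq X(B,\beta)$.
\end{thm}

\begin{proof}
One implication is Proposition \ref{rouq}. For the other, let $X=X(A,\alpha)=X(B,\beta)$, $Y=\hat A$ and $Y'=\hat B$.

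Assume first that $Y$ and $Y'$ are transversal. By Lemma \ref{lagr}(b), we have $\alpha=e(Y',G)$ and $\beta=e(Y,G')$, where $G$ and $G'$ are extensions of $Y\cap Y'$ with inverse commutator forms. So $G'\simeq G^{-1}$, and Theorem \ref{FM} for $L|_{Y\times Y'}$ gives the equivalence.

In general, take a presentation $\pi:Z_0\to A$ of $\alpha$ and a polarization $\lambda$ of $A$. The image $Z\subset X$ of the graph of $n\lambda\pi:Z_0\to\hat A$ is a lagrangian transversal to $Y$. For almost all $n$ it is also transversal to $Y'$, by Lemma \ref{transv} applied to the abelian subvariety of $Z_0\times\hat A$ that covers $Y'$. By Lemma \ref{lagr}(b), $\kappa_{Z,Y}=\kappa_{Y,Z}^{-1}$ is a commutator form. By Lemma \ref{lagr}(a), $X=X(C,\gamma)$ for some $(C,\gamma)$ with $\hat C=Z$. It remains to apply the transversal case twice.
\end{proof}

Here is the resulting extension of \cite[Theorem 4.3]{P1} to all characteristics.

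\begin{cor}
Suppose that $\kappa_{Y,Z}$ is a commutator form for one pair of transversal lagrangians in a symplectic abelian variety $X$. Then this holds for every such pair. The resulting class $e_Y=e(Z,G)\in\Br(X/Y)$ depends only on $Y$, and all the categories $\D(X/Y,e_Y)$ are equivalent.
\end{cor}

\begin{proof}
By Lemma \ref{lagr}(a), $X$ has the form $X(A,\alpha)$. Let $Y$ be any lagrangian, and choose a lagrangian transversal to both $\hat A$ and $Y$. Applying Lemma \ref{lagr} twice, as in the last proof, we find a class $e_Y$ with $X\simeq X(X/Y,e_Y)$ over $X/Y$. Now use Lemma \ref{lagr}(b) and Theorem \ref{torelli}.
\end{proof}

The assumption of the corollary is what is needed to define $e_Y$. In the setting of \cite{P1} it is automatic in characteristic $\neq2$, and it holds for $X_A$ in every characteristic.

\section{Symplectic isomorphisms over an arbitrary field}

From now on $k$ is arbitrary. For a symplectic isomorphism $f=\mat abcd:X_A\to X_B$ put
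$$\phi=\hat bd:\hat A\to A,\qquad \eps=\hat ad=1+\hat cb\in\End(\hat A).$$
From \eqref{rel} we get $b\eps=(a\hat d)b$, $c(\hat da)=(d\hat a)c$ and $\hat\eps\phi=\phi\eps$. It follows that for every $i\ge0$ the homomorphisms $b\eps^i\hat a$, $d\eps^i\hat c$ and $\phi\eps^i$ are symmetric. For $m\ge1$ define symmetric homomorphisms
$$t_m=b\eps^{m-1}\hat a:\hat B\to B,\qquad s_m=d(1+\eps+\dots+\eps^{m-1})\hat c:B\to\hat B.$$
They satisfy
\begin{equation}\label{st}
t_md=b\eps^m,\qquad s_mb=-d(1-\eps^m).
\end{equation}

\begin{defi}
We call $f$ {\it admissible} if it is generic and $\phi=\phi_M$ for some line bundle $M$ on $\hat A$. We call $f$ {\it even} if it is generic and $\phi$ is divisible by $2$.
\end{defi}

An even isomorphism is admissible, with $M=Q(\phi/2)$.

\begin{lem}\label{even}
If there is a symplectic isomorphism $X_A\to X_B$, then there is an even one.
\end{lem}

\begin{proof}
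Choose $m$ such that $\eps^m$ is idempotent in the finite ring $\End(\hat A)/2$, and put $\eta=1-\eps^m$. Consider
$$f'=\begin{pmatrix}1&0\\s_m&1\end{pmatrix}\begin{pmatrix}1&-t_m\\0&1\end{pmatrix}f.$$
By \eqref{st}, its second column consists of $b'=b\eta$ and $d'=d(1-\eta^2)$. Hence $\hat b'd'=\phi(\eta-\eta^3)$ is divisible by $2$. As noted after Lemma \ref{transv}, we can make $f'$ generic without changing it modulo $2$.
\end{proof}

Let $f$ be admissible, and let $\phi=\phi_M$. The endomorphism $\eps$ is the identity on $\ker b$ and zero on $\ker d$. Both subgroups lie in $K(M)$, since $\phi=\hat bd=\hat db$. Comparing orders, we get $K(M)=\ker b\times\ker d$.

Let $\BB$ be the biextension $\langle\xi',b\xi\rangle$ of $\hat B\times\hat A$. Suppose that $N$ is a line bundle on $\hat A$ with $\phi_N=\hat bh$ for some $h:\hat A\to\hat B$. Then the biextension of $N$ is $(h\times1)^*\BB$, and so
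\begin{equation}\label{comm}
\kappa_{G(N)}(x,x')=\kappa_\BB(hx,x')^{\pm1},\qquad x\in K(N),\ x'\in\ker b,
\end{equation}
with a fixed sign. Taking $N=M$ and $h=d$, we see that $\ker b$ and $\ker d$ are orthogonal. Hence the restrictions $G_b(M)$ and $G_d(M)$ of $G(M)$ to these subgroups are Heisenberg groups. Since $\delta(G(M))=0$, we can put
$$\delta(f)=\delta(G_b(M))=-\delta(G_d(M))\in\Br(k).$$
This class is killed both by $\deg b$ and by $\deg d$.

\begin{lem}\label{delta}
{\rm(a)} The class $\delta(f)$ does not depend on the choice of $M$.

{\rm(b)} If $f$ is even, then $2\delta(f)=0$.
\end{lem}

\begin{proof}
The theta group of a line bundle pulled back by $b$ splits over $\ker b$. So twisting by such a bundle does not change the theta group over $\ker b$. The same holds for $d$.

(a) Two choices of $M$ differ by $P_x$ with $x\in A(k)$. By \eqref{rel}, $x=\hat d(ax)-\hat b(cx)$, so $P_x=d^*P_{ax}\ot b^*P_{cx}^{-1}$. The first factor does not change $G_d(M)$, and the second does not change $G_b(M)$. Thus neither of them changes $\delta(f)$.

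(b) Let $M=Q(\phi/2)$ and $n=\deg\phi$. We may assume $n>1$. Choose $m$ such that $\eps^m$ is idempotent modulo $n$. Then $\theta=1-2\eps^m$ satisfies $\theta^2\equiv1\pmod n$, so it is an isogeny of degree prime to $n$. Put $N=M\ot Q(\phi\eps^m)^{-1}$. We have $\phi_N=\phi\theta=\hat\theta\phi$, so $K(M)$ is a subgroup of $K(N)$ of index prime to $n$.

By \eqref{st},
$$M\ot N^{-1}=Q(\phi\eps^m)=d^*Q(t_m),\qquad M\ot N=Q(\phi-\phi\eps^m)=b^*Q(-s_m).$$
Hence $G(N)$ restricts to $G_d(M)$ over $\ker d$, and to $G_b(M)^{-1}$ over $\ker b$. These two subgroups are orthogonal for $G(N)$, by \eqref{comm} with $h=d\theta$. Therefore
$$0=\delta(G(N))=-2\delta(f)+\delta',$$
where $\delta'$ has order prime to $n$. As $n\delta(f)=0$, we get $2\delta(f)=0$.
\end{proof}

\begin{prop}\label{exact}
Let $\gamma\in\Br(k)$. Then $\D(A)\simeq\D(B,\gamma)$ if and only if $\gamma=\delta(f)$ for some admissible $f:X_A\to X_B$.
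\end{prop}

\begin{proof}
Let $f$ be admissible, $K=\ker b$ and $G=G_b(M)$. The homomorphism $d$ maps $K$ into $\ker\hat b$, and $\hat ad$ is the identity on $K$. So $d$ identifies $K$ with $\ker\hat b$. By \eqref{comm}, Theorem \ref{FM} applies to the biextension $\BB$ of $\hat B\times\hat A$. The quotients are $\hat B/K=A$ and $\hat A/K=B$. The line bundle $M$ is $G$-equivariant of weight one. So is $\hat a^*M$, because $\hat a:\hat B\to\hat A$ is $K$-equivariant. Hence $e(\hat A,G)=0$ and $e(\hat B,G)=0$, and we get $\D(A)\simeq\D(B,\delta(f))$.

Conversely, let $\Phi:\D(A)\to\D(B,\gamma)$ be an equivalence, and let $f$ be the induced symplectic isomorphism. For symmetric $s$, the tensor product with $Q(s)$ is an autoequivalence of $\D(B,\gamma)$ that induces $\mat10{-2s}1$. Conjugating such functors on $\hat B$ by the Fourier--Mukai transform, we also realize the matrices $\mat1{2t}01$. So we may assume that $f$ is generic.

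Let $\FF=\Phi(\OO_0)$. The skyscraper $\OO_0$ is invariant under the family of functors $P_\xi\ot(\cdot)$. By the definition of $f$, there are a line bundle $M$ on $\hat A$ and an isomorphism on $\hat A\times B$ of the form
$$\FF_y\simeq M_\xi\ot\langle d\xi,y\rangle\ot\FF_{y+b\xi}.$$
Setting $y=0$, we get $M\ot b^*\FF\simeq\OO\ot\FF_0$, where $\FF_0$ is a complex of $\gamma$-twisted vector spaces. Setting $y=b\xi'$, we then find that the biextension of $M$ is $\langle d\xi,b\xi'\rangle$. Thus $\phi_M=\phi$, and $f$ is admissible.

The group $G=G_b(M)$ acts with weight one on $M\ot b^*H^i(\FF)=\OO\ot H^i(\FF_0)$. So $W_i=H^i(\FF_0)$ is a representation of weight one, and $H^i(\FF)$ is the descent of $M^{-1}\ot W_i$. Over $\bar k$, all the sheaves $H^i(\FF)$ are therefore multiples of one bundle. If two of them were nonzero, a nonzero map from the highest to the lowest would give a self-extension of $\FF$ of negative degree. This is impossible for $\Phi(\OO_0)$, so just one $W_i$ is nonzero. It is absolutely irreducible, because $\End(\FF)=k$. Thus it is a $\gamma$-twisted Schr\"odinger representation, and $\gamma=\delta(G)$.
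\end{proof}

Lemma \ref{even}, Lemma \ref{delta} and Proposition \ref{exact} together give the following.

\begin{thm}\label{anyfield}
For abelian varieties $A$ and $B$ over any field $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is a symplectic isomorphism $X_A\simeq X_B$;
\item[(b)] $\D(A)\simeq\D(B,\gamma)$ for some $\gamma\in\Br(k)$;
\item[(c)] $\D(A)\simeq\D(B,\gamma)$ for some $\gamma\in\Br(k)$ with $2\gamma=0$.
\end{enumerate}
Moreover, $\D(A)\simeq\D(B)$ if and only if $\delta(f)=0$ for some admissible $f$.\qed
\end{thm}

\begin{cor}
Suppose that there is a symplectic isomorphism $X_A\simeq X_B$. Then $\D(A\times A)\simeq\D(B\times B)$. If $\Br(k)[2]=0$ or $\End(A)=\Z$, then $\D(A)\simeq\D(B)$.
\end{cor}

\begin{proof}
The exterior square of the kernel in (c) is twisted by $2\gamma=0$. The case $\Br(k)[2]=0$ is clear. If $\End(A)=\Z$ and $f$ is even, then one of the integers $\hat ad$ and $\hat cb$ is odd. So $d$ or $b$ has odd degree, and $\delta(f)=0$.
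\end{proof}

\section{Local and global fields}

\begin{lem}\label{sylow}
Let $G$ be a Heisenberg extension of a group scheme $K$ of order $4^n$. After a field extension of odd degree, $K$ contains an isotropic subgroup scheme of order $2^n$.
\end{lem}

\begin{proof}
Let $I\subset K$ be isotropic, and suppose that $K'=I^\perp/I$ is nonzero. Over $\bar k$ the extension $G$ splits over $I$, so the induced perfect form on $K'$ is the commutator form of a central extension. A central extension of a group scheme of prime order by $\Gm$ is commutative \cite[\S23, Lemma 1]{Mum}. Hence the preimage in $I^\perp$ of any subgroup scheme of order $2$ in $K'$ is isotropic. By induction, it suffices to find such a subgroup after an extension of odd degree.

If $\operatorname{char}k\ne2$, then $K'$ is \'etale. Pass to the fixed field of a Sylow $2$-subgroup of the finite Galois group acting on it. Then there is an invariant element of order $2$.

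If $\operatorname{char}k=2$, then $K'$ is not \'etale, because it is self-dual. If its identity component is unipotent, it contains $\alpha_2$. Otherwise it contains a nonzero subgroup of multiplicative type. After the same passage to a Sylow subgroup, the character group of the latter has an invariant quotient of order $2$. This gives $\mu_2\subset K'$.
\end{proof}

We also need a consequence of Tate's local duality, due to Poonen and Stoll \cite[Lemma 1]{PS}: {\it over a local field, every symmetric homomorphism $C\to\hat C$ has the form $\phi_N$ for a line bundle $N$ on $C$.} Archimedean fields and fields of positive characteristic are allowed here.

\begin{thm}\label{global}
Let $k$ be a local or a global field, and let $A$, $B$ be abelian varieties over $k$. Then $\D(A)\simeq\D(B)$ if and only if there is a symplectic isomorphism $X_A\simeq X_B$ over $k$.
\end{thm}

\begin{proof}
By Lemma \ref{even} and Theorem \ref{anyfield}, it suffices to show that $\delta(f)=0$ for every even $f$. The class $\delta(f)$ commutes with field extensions, and the Brauer group of a global field embeds into the product of the Brauer groups of its completions. So we may assume that $k$ is local.

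Since $2\delta(f)=0$, we may also replace $k$ by an extension of odd degree. Let $4^n$ be the order of the $2$-primary part of $\ker b$. By Lemma \ref{sylow}, we may assume that this part contains an isotropic subgroup scheme $I$ of order $2^n$.

Let $\pi:\hat A\to C=\hat A/I$ be the quotient map. Over $\bar k$ the group $G(M)$ splits over $I$, so $M$ descends to $C$. Hence $\phi=\hat\pi\lambda\pi$ for a symmetric homomorphism $\lambda:C\to\hat C$ over $\bar k$. It is defined over $k$, since it equals the quasi-isogeny $\hat\pi^{-1}\phi\pi^{-1}$. By the result of Poonen and Stoll, $\lambda=\phi_N$ for a line bundle $N$ over $k$.

By Lemma \ref{delta}(a), we can compute $\delta(f)$ from $\pi^*N$ instead of $M$. The theta group of $\pi^*N$ splits over $I$. So the $2$-primary part of $G_b(\pi^*N)$ has a Schr\"odinger representation over $k$, and $\delta(f)$ has odd order. Thus $\delta(f)=0$.
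\end{proof}

\section{A counterexample}\label{example}

Let $F=\Q(\sqrt{33})$, and let $R$ be its ring of integers. Put
$$\varpi=\frac{5+\sqrt{33}}2,\qquad\varpi'=\frac{5-\sqrt{33}}2.$$
Since $\varpi\varpi'=-2$ and $\varpi+\varpi'=5$, these elements generate the two primes above $2$, and $R/\varpi^2=\Z/4$.

Let $\La=\La_1\oplus\La_0$, where $\La_i=R\be_i\oplus R\bff_i$. Equip $V=\La\ot\Q$ with the $F$-bilinear alternating form $\omega$ for which the two summands are orthogonal, $\omega(\be_1,\bff_1)=2$ and $\omega(\be_0,\bff_0)=1$. Put $E=\tr_{F/\Q}(\omega/\sqrt{33})$. The different of $F$ is $(\sqrt{33})$, so the lattice dual to $\La$ with respect to $E$ is $\La^\vee=\frac12\La_1\oplus\La_0$. The stabilizer $\Ga$ of $\La$ in $\Sp(V,\omega)$ is an irreducible congruence lattice in $\mathbf G=\Sp_4(\R)^2$.

Let $\mathfrak D$ be the space of $F$-linear complex structures on $V\ot\R$ for which $E$ is a polarization. It is a product of two Siegel half-spaces. The quotient $\Ga(3)\backslash\mathfrak D$ by the principal congruence subgroup is a smooth quasi-projective variety with a universal abelian scheme. Choose an invariant open subset $U$ in a complex linear representation of $\Ga/\Ga(3)$, on which this group acts freely, and whose complement has codimension at least $2$. Then
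$$S=\Ga\backslash(\mathfrak D\times U)$$
is a smooth quasi-projective variety with $\pi_1(S)=\Ga$ and $\pi_2(S)=0$. Let $k=\C(S)$.

Every $\Ga$-stable $R$-lattice $\La'\subset V$ defines an abelian scheme over $S$ with fibres $(V\ot\R)/\La'$. The dual scheme corresponds to the $E$-dual lattice. Homomorphisms between generic fibres extend over $S$, and the commutant of $\Ga$ in $\End_\Q(V)$ is $F$ by Zariski density. So these homomorphisms are the elements of $F$ that map one lattice into the other. Duality acts trivially on them.

Let $A$ and $B$ be the abelian fourfolds over $k$ given by $\La$ and by
$$\La_B=\La+\varpi\La^\vee=\varpi'^{-1}\La_1\oplus\La_0.$$
The lattice of $\hat B$ is $\varpi^{-1}\La_1\oplus\La_0$. Put $b=\varpi^2$ and $d=\varpi'^2$, and choose $a,c\in R$ with $ad-bc=1$. Each of these four elements maps the relevant lattices into each other. So $f=\mat abcd$ is a symplectic isomorphism $X_A\to X_B$. It is even, because $\phi=4$ and $2\La^\vee\subset\La$.

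\begin{lem}\label{nonzero}
The class $\delta(f)\in\Br(k)$ is nonzero.
\end{lem}

\begin{proof}
The line bundle $M=Q(\phi/2)$ and the group $G_b(M)$ are defined over all of $S$. On each fibre $M$ is the square of a symmetric line bundle. So its Appell--Humbert data consist of the form $\pm4E$ on $\La^\vee$ and the trivial semicharacter.

By the analytic description of theta groups \cite[\S24]{Mum}, the fibre of $G_b(M)$ is the following group $H$. Take the pairs $(t,v)\in\C^*\times\varpi^{-2}\La_B$ with the product
\begin{equation}\label{H}
(t,v)(t',v')=\bigl(tt'\exp(\pm4\pi iE(v,v')),\ v+v'\bigr),
\end{equation}
where the sign is fixed, and divide by the subgroup $\{1\}\times\La^\vee$. This description is natural and depends continuously on the complex structure. The elements $(1,v)$ have finite order, so they define holomorphic local sections. Hence $G_b(M)$ is analytically the locally constant group with fibre $H$ and monodromy $g(t,v)=(t,gv)$, $g\in\Ga$.

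Let $W$ be the Schr\"odinger representation of $H$. The action of $\Ga$ on $H$ gives a projective representation $\rho:\Ga\to\operatorname{PGL}(W)$, with a class
$$[\rho]\in H^2(\Ga,\C^*)=H^2(S,\C^*).$$
Up to sign, $\delta(f)$ is the generic fibre of an Azumaya algebra on $S$ whose analytification is the flat bundle of matrix algebras with monodromy $\rho$.

Suppose that $\delta(f)=0$. Since $S$ is smooth, this algebra is trivial in $\Br(S)$. So $[\rho]$ vanishes in $H^2(S^{an},\OO^*)$, and hence its image in $H^3(S,\Z)$ is zero. Thus $[\rho]$ comes from $H^2(S,\C)=H^2(\Ga,\C)$. This contradicts Theorem A of the Appendix.
\end{proof}

\begin{thm}\label{counter}
The abelian fourfolds $A$ and $B$ over $\C(S)$ admit a symplectic isomorphism $X_A\simeq X_B$, but $\D(A)$ and $\D(B)$ are not equivalent. The same is true for their models over a suitable field finitely generated over $\Q$.
\end{thm}

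\begin{proof}
By Lemmas \ref{delta} and \ref{nonzero}, the class $\gamma=\delta(f)$ has order exactly $2$. Suppose that $\D(A)\simeq\D(B)$. The kernel of this equivalence also gives $\D(A,\gamma)\simeq\D(B,\gamma)$, and so $\D(A)\simeq\D(A,\gamma)$. By Proposition \ref{exact}, $\gamma=\delta(f_1)$ for an admissible automorphism $f_1=\mat{a_1}{b_1}{c_1}{d_1}$ of $X_A$.

Now $\End(\hat A)=R$, $\Hom(A,\hat A)=R$ and $\Hom(\hat A,A)=2R$. Hence $\hat a_1d_1=1+\hat c_1b_1$ lies in $1+2R$, and $d_1$ has odd degree. But $\deg d_1$ kills $\delta(f_1)=\gamma$, a contradiction.

Finally, $A$, $B$ and $f$ are defined over a finitely generated subfield of $k$. An equivalence over this subfield would extend to $k$.
\end{proof}

\begin{rem}
By Theorem \ref{global}, the specializations of $A$ and $B$ at almost all closed points of a model over $\Q$ are derived equivalent.
\end{rem}

\bigskip

\centerline{\bf Appendix. A projective representation of $\Ga$}

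\bigskip

We keep the notation of Section \ref{example}. The proof below uses the element
$$u=23+4\sqrt{33}.$$
It is a totally positive unit of $R$, and $u\equiv-1\pmod4$. The idea is that the Hilbert symbol $(u,-1)$ is trivial at both real places and nontrivial at $\varpi$. Such a comparison of real and $p$-adic metaplectic extensions goes back to Deligne \cite{De}. The computation is carried out directly.

We need one result on arithmetic groups (\cite[Theorem 1.8]{LS}; see also \cite[Theorem C]{BS}). For an irreducible congruence lattice in a connected semisimple Lie group with finite centre and no compact factors, the restriction from continuous cohomology with coefficients in $\C$ is an isomorphism in degrees below the real rank. Our group $\mathbf G$ has rank $4$. Thus
$$H^2(\Ga,\C)=H^2_{cont}(\mathbf G,\C)=\Hom(\pi_1(\mathbf G),\C).$$
In other words, every central extension of $\Ga$ by $\C$ is the restriction of a push-out of the universal cover of $\mathbf G$.

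\begin{thmA}
The class $[\rho]$ does not lie in the image of the exponential map $H^2(\Ga,\C)\to H^2(\Ga,\C^*)$.
\end{thmA}

\begin{proof}
Suppose that it does. Then there is a push-out $\wt{\mathbf G}$ of the universal cover, with kernel $\C$, such that $\rho$ lifts to a linear representation $\wt\rho$ of the preimage $\wt\Ga$ of $\Ga$.

{\it Step 1.} Let $\mathbf P\subset\mathbf G$ be the stabilizer of $(F\be_1+F\be_0)\ot\R$. Its unipotent radical is simply connected, so it has a unique continuous homomorphic lifting $s$ to the universal cover. We regard $s$ as a lifting to $\wt{\mathbf G}$. It commutes with conjugation by $\mathbf P$.

The elements $(1,v)$ with $v\in F\be_1+F\be_0$ form a subgroup of $H$ that lifts a maximal isotropic subgroup. Its invariant vectors form a line $\ell\subset W$. The preimage of $\Ga\cap\mathbf P$ in $\wt\Ga$ preserves $\ell$, and acts on it by a character $\chi$.

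For $r\in R$ define elements of $\Ga\cap\mathbf P$ as follows, the remaining basis vectors being fixed:
\begin{align*}
x(r)&:\ \bff_1\mapsto\bff_1+r\be_1;\\
y(r)&:\ \bff_1\mapsto\bff_1+2r\be_0,\quad\bff_0\mapsto\bff_0+r\be_1;\\
m&:\ \be_0\mapsto\be_0+\be_1,\quad\bff_1\mapsto\bff_1-2\bff_0.
\end{align*}
Then $m\,y(r)\,m^{-1}=y(r)x(4r)$. So $s(x(4r))$ is a commutator in the preimage of $\Ga\cap\mathbf P$, and $\chi(s(x(4r)))=1$.

{\it Step 2.} For a unit $\nu\in R^*$ consider the homomorphism
$$\iota_\nu:\SL_2(\Z)\to\SL(\La_1)\subset\Ga,\qquad
\begin{pmatrix}n_1&n_2\\n_3&n_4\end{pmatrix}\mapsto\begin{pmatrix}n_1&\nu n_2\\\nu^{-1}n_3&n_4\end{pmatrix}.$$
It sends $T=\mat1101$ to $x(\nu)$. Since $H^1(\SL_2(\Z),\C)=H^2(\SL_2(\Z),\C)=0$, it has a unique lifting $\wt\iota_\nu$ to $\wt\Ga$. Put $\chi_\nu=\chi(\wt\iota_\nu(T))$.

As $u$ is totally positive, it has a square root in $F\ot\R$. Consider the element of $\mathbf P$ that acts as $\operatorname{diag}(\sqrt u,1/\sqrt u)$ on $\La_1\ot\R$ and trivially on $\La_0$. It conjugates $\iota_1$ into $\iota_u$. By uniqueness, it conjugates $\wt\iota_1$ into $\wt\iota_u$. It also conjugates $s(x(1))$ into $s(x(u))$. Hence
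$$\wt\iota_1(T)\,s(x(1))^{-1}=\wt\iota_u(T)\,s(x(u))^{-1}$$
in the central subgroup $\C$. Since $2u-2\in4R$, Step 1 gives
$$(\chi_u/\chi_1)^2=\chi(s(x(2u-2)))=1.$$
Moreover, $\wt\iota_1(-1)=\wt\iota_u(-1)$. Indeed, these are two liftings of order $2$ of the same element, and $\C$ has no torsion.

{\it Step 3.} The decomposition $\La=\La_1\oplus\La_0$ makes $H$ a central product of two Heisenberg groups $H_1$ and $H_0$. Accordingly $W=W_1\ot W_0$, and $\SL(\La_1)$ acts trivially on $H_0$.

Write the elements of $H_1$ as triples $(t,p,q)$ with $p,q\in R$, where $v=\varpi^{-2}\varpi'^{-1}(p\be_1+q\bff_1)$. The triples $(1,p,q)$ with $p,q\in\varpi R$ represent the identity. For two such vectors $v$ and $v'$ we have
$$4E(v,v')=2\tr_{F/\Q}\bigl(\varpi^{-2}(pq'-qp')/\sqrt{33}\bigr).$$
So the cocycle in \eqref{H} is a faithful character of $R/\varpi^2=\Z/4$ evaluated at $pq'-qp'$. We write it as $\zeta^{pq'-qp'}$, where $\zeta=\pm i$.

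We can therefore take $W_1=\C^2$, with $(1,1,0)$ and $(1,0,1)$ acting by
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The line $\ell$ is the tensor product of the first coordinate axis with a line in $W_0$.

Let $\nu$ be a unit. The element $x(\nu)$ fixes $\sigma$ and sends $\sigma'$ to $(1,\nu,1)=\zeta^{-\nu}\sigma\sigma'$. For $w=\mat01{-1}0$, the element $\iota_\nu(w)$ interchanges $\sigma$ and $\sigma'$. These two automorphisms of $H_1$ are the conjugations by
$$D_\nu=\begin{pmatrix}1&0\\0&\zeta^\nu\end{pmatrix}\qquad\text{and}\qquad J=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$
respectively. Hence $\wt\rho\,\wt\iota_\nu(T)=\chi_\nu D_\nu\ot1$, and $\wt\rho\,\wt\iota_\nu(w)$ is proportional to $J\ot1$.

In $\SL_2(\Z)$ we have $-1=(T\cdot wTw^{-1}\cdot T)^2$. On the other hand, for $\zeta^\nu=\pm i$ one computes $(D_\nu J)^3=\exp(\pm\pi i/4)$, so that $(D_\nu JD_\nu JD_\nu)^2=\zeta^\nu$. Thus $\wt\rho\,\wt\iota_\nu(-1)$ is the scalar $\chi_\nu^6\zeta^\nu$.

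By Step 2, this scalar is the same for $\nu=1$ and $\nu=u$, and $\chi_1^6=\chi_u^6$. So $\zeta^u=\zeta$. But $u\equiv-1\pmod4$ gives $\zeta^u=-\zeta$, a contradiction.
\end{proof}

\end{document}
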